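\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,paralist}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Sq}{\mathrm{Sq}}
\renewcommand{\emptyset}{\varnothing}

\begin{document}

\title{Colorful Borsuk--Ulam theorems and Hopf invariant one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The colorful Borsuk--Ulam theorem of Frick and Wellner finds a transversal of maximal coordinates for $d+1$ odd maps $S^d\to\R^{d+1}$, provided that no two of the maps ever point into opposite facets of the cube. We determine exactly which graphs of such clashes can be allowed. For $d\notin\{1,3,7,15\}$ it suffices that at every point each map clashes with at most one other map. In the four remaining dimensions perfect matchings of clashes must be excluded as well, and in no dimension can a map be allowed to clash with two others. The exceptional dimensions come from Adams' theorem on the Hopf invariant. We also strengthen the colorful versions of Fan's covering theorem and of the ham sandwich theorem.
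\end{abstract}

\maketitle

\section{Introduction}

A \emph{colorful} theorem starts from several objects, the colors, each of which satisfies the hypothesis of a classical result, and reaches the classical conclusion with one piece of each color. B\'ar\'any's colorful Carath\'eodory theorem~\cite{Barany} and Gale's colorful KKM theorem~\cite{Gale} are standard examples, and in both the colors may be unrelated to one another. The Borsuk--Ulam theorem~\cite{Borsuk}, by which every odd continuous map $S^d\to\R^d$ vanishes somewhere, behaves differently. Its colorful version, due to Frick and Wellner~\cite{FW}, puts a condition on every pair of colors.

This raises a question: \emph{How much compatibility between the colors does a colorful Borsuk--Ulam theorem need?} To answer it we fix some terminology. A vector $a\in\R^{d+1}$ \emph{peaks} in column~$i$ if $|a_i|=\|a\|_\infty$. Let $A\in\R^{(d+1)\times(d+1)}$ have rows $A_1,\dots,A_{d+1}$. Rows $j\ne k$ \emph{clash} if both peak in some column $i$ with $A_{ji}A_{ki}\le0$. The clashing pairs are the edges of the \emph{clash graph} of~$A$, a graph on $[d+1]=\{1,\dots,d+1\}$. A \emph{peak transversal} of $A$ is a permutation $\pi$ of $[d+1]$ with
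\[
A_{\pi(i)i}=\|A_{\pi(i)}\|_\infty\qquad\text{for all } i\in[d+1].
\]
In these terms Frick and Wellner~\cite[Thm.~1.1]{FW} show that the image of any odd continuous map $S^d\to\R^{(d+1)\times(d+1)}$ contains a matrix with a clash or a matrix with a peak transversal. A single clash at a single point thus leaves their theorem without further conclusion. Our main result is the following.

\begin{thm}\label{thm:main}
Let $d\ge1$, and let $f\colon S^d\to\R^{(d+1)\times(d+1)}$ be odd and continuous. If $d\notin\{1,3,7,15\}$, then there is an $x\in S^d$ such that some row of $f(x)$ clashes with two other rows or $f(x)$ has a peak transversal. If $d\in\{1,3,7,15\}$, the same holds with a third alternative: the clash graph of $f(x)$ is a perfect matching.
\end{thm}

Outside of four dimensions, then, every row may clash with a partner, and the partners may vary with~$x$. For $d\ge2$ this strengthens the theorem of Frick and Wellner. It is also best possible, exceptional dimensions included. Let $\mathcal G$ be a family of graphs on $[d+1]$ that is closed under deleting edges. Call $\mathcal G$ \emph{tolerable} if every odd continuous map $S^d\to\R^{(d+1)\times(d+1)}$ whose clash graphs all lie in $\mathcal G$ has a matrix with a peak transversal in its image.

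\begin{thm}\label{thm:class}
The family $\mathcal G$ is tolerable if and only if all of its members are matchings and, in case $d\in\{1,3,7,15\}$, none of them is a perfect matching.
\end{thm}

We summarize the ingredients and consequences of these results:

\begin{compactenum}[(a)]
\item Theorem~\ref{thm:main} follows from a statement about antipodal coverings of the sphere, Theorem~\ref{thm:cover}. It contains the colorful version \cite[Thm.~3.3]{FW} of Fan's covering theorem~\cite{Fan}.
\item The proof starts from Gale's idea~\cite{Gale} of averaging the colors and extracting a permutation from a doubly stochastic matrix. We cancel opposite entries first, and show that a row which loses too much weight in this way has a column to itself; see Lemma~\ref{lem:cancel}.
\item This argument breaks down only where all rows cancel. If they cancel in $m$ pairs and there is no transversal, we obtain a stably parallelizable $(m-1)$-manifold with a map of odd degree to $\RP^{m-1}$. By a theorem of Adams~\cite{Adams60} this forces $m\in\{1,2,4,8\}$. Conversely, the four normed division algebras yield counterexamples; see Theorem~\ref{thm:perfect}.
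\item The hypothesis of the colorful ham sandwich theorem \cite[Thm.~5.2]{FW} can be relaxed in the same way; see Corollary~\ref{cor:hs}.
\end{compactenum}

The results of \cite{FW} have been extended in other directions. Frick and Wellner~\cite[Thm.~2.6]{FW2} allow more sets in each covering and describe the resulting intersections by Radon partitions, still assuming that no two coverings clash. Sober\'on~\cite{Soberon} selects the coverings according to a matroid or a more general simplicial complex, and also treats other symmetry groups. In his Fan-type theorem any two coverings that can be selected together must not clash. These theorems and ours do not contain one another: our transversal uses all colors, including those that clash. The multilabeled Fan lemma of Meunier and Su~\cite{MS} needs no relation between the labelings, but its conclusion does not make them use different labels.

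\section{Preliminaries}

Throughout, $n=d+1\ge2$, and all maps are continuous. A map $f$ is \emph{odd} if $f(-x)=-f(x)$ and \emph{even} if $f(-x)=f(x)$. A set $U$ is \emph{symmetric} if $U=-U$. We write $B^m$ for the closed unit ball in~$\R^m$, and $t^+=\max\{t,0\}$ and $t^-=(-t)^+$ for $t\in\R$. Let $\one=(1,\dots,1)\in\R^n$ and $D=\R\one$. An $(n\times n)$-matrix $A$ has a \emph{positive diagonal} if there is a permutation $\pi$ with $A_{\pi(i)i}>0$ for all~$i$.

Cohomology has coefficients in~$\Z/2$. For the following facts on vector bundles see~\cite{MilnorStasheff}. Let $L=(S^d\times\R)/\pm$ be the tautological line bundle over $\RP^d$, and let $w=w_1(L)$, so that $w^d[\RP^d]=1$. Odd maps $S^d\to\R^k$ are the same as sections of $kL=L\otimes\R^k$. Writing $\underline\R^k$ for the trivial bundle, we have $T\RP^d\oplus\underline\R\cong nL$. If a section of a rank $k$ bundle $E$ over a closed $k$-manifold $M$ has only non-degenerate zeros, then their number is congruent to $w_k(E)[M]$ modulo two. A smooth manifold is \emph{stably parallelizable} if its tangent bundle becomes trivial after adding a trivial bundle.

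\begin{thm}[Adams {\cite[Thm.~1.1.1(d)]{Adams60}}]\label{thm:adams}
Let $K$ be obtained from the sphere $S^\ell$ by attaching one cell of dimension $\ell+m$, where $m\ge1$. If $\Sq^m\colon H^\ell(K)\to H^{\ell+m}(K)$ is non-zero, then $m\in\{1,2,4,8\}$.
\end{thm}

We need this in the following geometric form. The translation is standard, and we include it for the reader's convenience.

\begin{lem}\label{lem:framed}
Let $M$ be a closed, stably parallelizable $k$-manifold, and let $\omega\in H^1(M)$ satisfy $\omega^k[M]=1$. Then $k+1\in\{1,2,4,8\}$.
\end{lem}

\begin{proof}
Assume $k\ge1$. By cellular approximation $\omega$ is the pullback of $w$ along a map $M\to\RP^k$, which has degree one modulo two. The class of $L-\underline\R$ in $\widetilde{KO}(\RP^k)$ has order a power of two~\cite[Thm.~7.4]{Adams62}, so we can choose a power of two $\nu\ge k+2$ for which $\nu L$ is trivial over~$\RP^k$. Let $X=\RP^{\nu+k}/\RP^{\nu-2}$, with bottom cell~$S^{\nu-1}$. The quotient $X/S^{\nu-1}$ is the Thom space of $\nu L$ over~$\RP^k$.

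Embed $M$ in $\R^{\nu+k}$. The normal bundle is stably trivial of rank greater than~$k$. It is therefore trivial, and so isomorphic to the pullback of~$\nu L$. The Pontryagin--Thom construction gives a map $S^{\nu+k}\to X/S^{\nu-1}$ that is non-zero on $H^{\nu+k}$. Since $\nu+k\le2\nu-2$, the homomorphism $\pi_{\nu+k}(X,S^{\nu-1})\to\pi_{\nu+k}(X/S^{\nu-1})$ is onto~\cite[Prop.~4.28]{Hatcher}. A preimage of our map defines a complex $K=S^{\nu-1}\cup e^{\nu+k}$ and a map $K\to X$ that induces isomorphisms on $H^{\nu-1}$ and~$H^{\nu+k}$. In $X$ we have
\[
\Sq^{k+1}w^{\nu-1}=\binom{\nu-1}{k+1}w^{\nu+k}\ne0,
\]
because $\nu$ is a power of two and $k+1\le\nu-1$. Hence $\Sq^{k+1}$ is non-zero in~$K$, and Theorem~\ref{thm:adams} applies.
\end{proof}

\section{Proof of the colorful Borsuk--Ulam theorem with clashes}

We first prove a covering theorem. Graphs in this section may have loops, and a vertex with a loop counts as its own neighbor. Edges that are not loops are \emph{proper}.

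\begin{thm}\label{thm:cover}
For $i,j\in[n]$ let $A_i^{(j)}\subseteq S^d$ be closed, with $S^d=\bigcup_i\big(A_i^{(j)}\cup(-A_i^{(j)})\big)$ for every~$j$. For $x\in S^d$ let $G(x)$ be the graph on $[n]$ that has an edge between $j$ and $k$ whenever $x\in A_i^{(j)}\cap(-A_i^{(k)})$ for some~$i$. Suppose that in each $G(x)$ every vertex has at most one neighbor. Then for any signs $s_1,\dots,s_n\in\{-1,+1\}$ at least one of the following holds:
\begin{compactenum}[(a)]
\item There is a permutation $\pi$ of $[n]$ with $\bigcap_i s_iA_i^{(\pi(i))}\ne\emptyset$.
\item For some $x$, every vertex of $G(x)$ has a neighbor and the number of proper edges of $G(x)$ is $1$, $2$, $4$, or~$8$.
\end{compactenum}
\end{thm}

The colorful Fan theorem \cite[Thm.~3.3]{FW} is the case in which no $G(x)$ has a proper edge.

We set up the proof. Replacing $A_i^{(j)}$ by $s_iA_i^{(j)}$ does not change the graphs~$G(x)$, so we take all signs to be~$+1$. By compactness there is an $\varepsilon>0$ with the following property: for every $x\in S^d$, those sets $\pm A_i^{(j)}$ that are at distance less than $\varepsilon$ from $x$ have a common point~$x'$. Let $\alpha_{ji}(x)=(\varepsilon-\operatorname{dist}(x,A_i^{(j)}))^+$, which is zero if $A_i^{(j)}$ is empty. Define non-negative matrices $p(x)$ and $q(x)$ by
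\[
p_{ji}(x)=\frac{\alpha_{ji}(x)}{\max_\ell\max\{\alpha_{j\ell}(x),\alpha_{j\ell}(-x)\}},\qquad q(x)=p(-x).
\]
The denominator is positive by the covering assumption. We often omit $x$ from the notation. All entries of $p$ and $q$ are at most~$1$. Call row $j$ \emph{full} in column $i$ if $p_{ji}=1$ or $q_{ji}=1$. Every row is full in some column.

Rows $j$ and $k$, possibly equal, \emph{conflict} in column $i$ if $p_{ji}q_{ki}>0$ or $p_{ki}q_{ji}>0$. We then call $i$ a \emph{conflict column}. The graph $\Gamma(x)$ of conflicts is a subgraph of~$G(x')$, so each of its vertices has at most one neighbor. Consequently,
\begin{equation}\label{eq:column}
\text{in a conflict column, $p$ and $q$ have exactly one non-zero entry each.}
\end{equation}
If $p(x)$ has a positive diagonal, then $x'$ witnesses alternative~(a).

We now cancel conflicting entries and add up the rows. Put
\[
b_{ji}=\Big(p_{ji}-\sum_kq_{ki}\Big)^+-\Big(q_{ji}-\sum_kp_{ki}\Big)^+,\qquad
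r_j=\frac{b_j}{\max\{1,\|b_j\|_1\}},\qquad \Phi=\sum_j r_j,
\]
where $b_j$ and $r_j$ denote rows. This defines an odd map $\Phi\colon S^d\to\R^n$.

\begin{lem}\label{lem:cancel}
The following hold at every point of~$S^d$.
\begin{compactenum}[(a)]
\item If $p_{ji}=1$ then $\Phi_i\ge0$, and if $q_{ji}=1$ then $\Phi_i\le0$.
\item If $\Phi=0$, then rows are full only in conflict columns.
\item If $\Phi=\lambda\one$ with $\lambda>0$, then $p$ has a positive diagonal.
\end{compactenum}
\end{lem}

\begin{proof}
If $i$ is not a conflict column, then one of $p$ and $q$ vanishes in this column, and $b_{ji}=p_{ji}-q_{ji}$ for all~$j$. If $i$ is a conflict column, let $p_{ji}$ and $q_{ki}$ be the non-zero entries from~\eqref{eq:column}. Then column $i$ of $b$ has at most one non-zero entry, namely $p_{ji}-q_{ki}$. It lies in row $j$ if it is positive and in row $k$ if it is negative. In particular, no column of $r$ has entries of both signs, and $r_{ji}>0$ implies $p_{ji}>0$. Parts (a) and (b) follow from this description, and so does the following:
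\begin{equation}\label{eq:private}
\text{if row $j$ is full in a conflict column $i$, then $r_{ki}=0$ for all $k\ne j$.}
\end{equation}

In the situation of (c) the matrix $r$ is non-negative, its column sums equal~$\lambda$, and its row sums are at most~$1$. Thus $\lambda\le1$. Let $J$ be the set of rows of $r$ with sum less than~$1$. For $j\in J$ choose a column $i(j)$ in which row $j$ is full. This is a conflict column, since otherwise $\|b_j\|_1\ge1$ and $\|r_j\|_1=1$. By~\eqref{eq:private}, the entry $r_{j\,i(j)}$ equals $\lambda$ and is the only non-zero entry in its column. So the columns $i(j)$ are distinct, and all rows of $r$ outside $J$ vanish in them.

Let $K\subseteq[n]\setminus J$, and let $I$ be the set of columns in which some $r_j$ with $j\in K$ is positive. Then
\[
|K|=\sum_{j\in K}\sum_{i\in I}r_{ji}\le\lambda|I|\le|I|.
\]
By Hall's marriage theorem the rows outside $J$ can be matched to distinct columns along positive entries of~$r$. Together with the entries $r_{j\,i(j)}$ this is a positive diagonal of~$r$, and hence of~$p$.
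\end{proof}

By the Borsuk--Ulam theorem $\Phi$ meets~$D$. So Lemma~\ref{lem:cancel} already proves Theorem~\ref{thm:cover} if each $G(x)$ has a vertex without neighbors. In general we have to understand the zeros of~$\Phi$.

\begin{lem}\label{lem:frame}
Suppose that no $p(x)$ has a positive diagonal. Then there are an odd map $F\colon S^d\to\R^n$ and pairwise disjoint, open, symmetric sets $U_m\subseteq S^d$, for $1\le m\le n/2$, such that $F^{-1}(D)\subseteq\bigcup_mU_m$ and the following hold.
\begin{compactenum}[(a)]
\item For $x\in U_m$ the graph $\Gamma(x)$ has $m$ proper edges, and each of its vertices has a neighbor.
\item There are odd maps $u_1,\dots,u_m\colon U_m\to\R^n\setminus\{0\}$ such that at every point of $U_m$ the vectors $F,u_1,\dots,u_m$ are pairwise orthogonal, and $\langle u_t,\one\rangle\ne0$ for some~$t$.
\end{compactenum}
\end{lem}

\begin{proof}
Let $T=\Phi^{-1}(0)$. Since $\Phi$ is odd, Lemma~\ref{lem:cancel}(c) gives $\Phi^{-1}(D)=T$. Let $N$ be the set of points at which rows are full only in conflict columns. It is symmetric and contains $T$ by Lemma~\ref{lem:cancel}(b). It is open, because conflicts persist near a point and so do entries less than~$1$.

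On $N$ every vertex of $\Gamma$ has a neighbor. Any additional edge would give some vertex two neighbors, so $\Gamma$ is locally constant on~$N$. Also $\Gamma(-x)=\Gamma(x)$. Hence $N$ splits into open symmetric sets $N_m$ according to the number $m$ of proper edges. On $N_m$ list these edges as $\{j_t,k_t\}$, with $j_t<k_t$ and $j_1<\dots<j_m$, and define odd maps $u_t\colon N_m\to\R^n$ by
\[
u_{ti}=p_{j_ti}\,q_{k_ti}-q_{j_ti}\,p_{k_ti}.
\]
By~\eqref{eq:column} at most one of the two products is non-zero, and the support $I_t$ of $u_t$ is the set of columns in which $j_t$ and $k_t$ conflict. The sets $I_t$ are non-empty and, again by~\eqref{eq:column}, pairwise disjoint. At every point of $N_m$ we have two further properties.

\smallskip
\begin{compactenum}[(A)]
\item \emph{For every $t$ there are $i,i'\in I_t$ with $u_{ti}\Phi_i\ge0\ge u_{ti'}\Phi_{i'}$.} Indeed, take columns $i$ and $i'$ in which rows $j_t$ and $k_t$, respectively, are full. They are conflict columns, so they lie in~$I_t$, and the inequalities follow from Lemma~\ref{lem:cancel}(a).
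\item \emph{There is a $t$ such that all non-zero entries of $u_t$ have the same sign.} Otherwise each row $j$ on a proper edge has a conflict column $i$ with $p_{ji}>0$. The remaining rows carry loops, so the same is true for them. By~\eqref{eq:column} these columns are distinct, and $p$ has a positive diagonal. This argument also shows that $N_0=\emptyset$.
\end{compactenum}
\smallskip

Choose an even map $\varphi\colon S^d\to[0,1]$ with compact support in $N$ that equals $1$ on an open symmetric neighborhood $U$ of~$T$, and put $U_m=U\cap N_m$. Let $F=\Phi$ outside of~$N$, and on $N_m$ let
\[
F=\Phi-\varphi\sum_{t=1}^mc_tu_t,\qquad\text{where } c_t=\frac{\langle\Phi,u_t\rangle}{\langle u_t,u_t\rangle}.
\]
Then $F$ is odd, and (a) and (b) hold, the last assertion of (b) by~(B).

It remains to show that $F(x)=\lambda\one$ implies $x\in T$. This is clear for $x\notin N$, so let $x\in N_m$. Take $t$ as in~(B). Changing the signs of both $u_t$ and $c_t$ if necessary, we may assume that $u_t$ is positive on~$I_t$. We have
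\[
\lambda\langle\one,u_t\rangle=(1-\varphi)c_t\langle u_t,u_t\rangle
\qquad\text{and}\qquad
\Phi_i=\lambda+\varphi c_tu_{ti}\quad\text{for } i\in I_t.
\]
If $\lambda\ne0$, the first equation shows that $c_t$ has the sign of~$\lambda$. By the second, all $\Phi_i$ with $i\in I_t$ are then non-zero and of that sign, contrary to~(A). So $\lambda=0$. Now for every $t$ and every $i\in I_t$ we get $u_{ti}\Phi_i=\varphi c_tu_{ti}^2$, and (A) forces $\varphi c_t=0$. Therefore $\Phi(x)=F(x)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Suppose that (a) fails. Then no $p(x)$ has a positive diagonal, and we take $F$ and the $U_m$ from Lemma~\ref{lem:frame}. Let $V_m=U_m/\pm\subseteq\RP^d$. Reducing $F$ modulo $D$ gives a section $\sigma$ of the bundle $E=L\otimes(\R^n/D)\cong dL$. Its zeros lie in $\bigcup_mV_m$, and those in any one $V_m$ form a compact set. We will perturb $\sigma$ inside each $V_m$ and count zeros.

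Over $V_m$ the sections $u_1,\dots,u_m$ span a trivial subbundle of~$nL$. Let $Q$ be its orthogonal complement, so that
\[
Q\oplus\underline\R^m\cong nL.
\]
At each point some $u_t$ is not orthogonal to~$\one$, so the projection $nL\to E$ is injective on~$Q$. We may thus write $E|_{V_m}=Q\oplus R$, where $R$ has rank $d-(n-m)=m-1$. The total Stiefel--Whitney class of $R$ is $(1+w)^d/(1+w)^n=1+w+w^2+\cdots$. In particular $w_{m-1}(R)=w^{m-1}$.

Since $F$ is orthogonal to the~$u_t$, the section $\sigma$ takes values in $Q$ over~$V_m$. Give $Q$ and $R$ smooth structures. After a perturbation within~$Q$, supported in a compact subset of~$V_m$, we may assume that near its zeros in $V_m$ the section $\sigma$ is smooth and transverse to the zero section of~$Q$. These zeros then form a closed, possibly empty manifold $M_m\subseteq V_m$ of dimension $m-1$ with normal bundle~$Q$. Over $M_m$ we have
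\[
TM_m\oplus Q\oplus\underline\R\;\cong\;T\RP^d\oplus\underline\R\;\cong\;nL\;\cong\;Q\oplus\underline\R^m .
\]
Adding a bundle whose sum with $Q$ is trivial shows that $M_m$ is stably parallelizable.

Choose a smooth section $\rho_m$ of~$R$, with compact support in~$V_m$, whose restriction to $M_m$ is transverse to the zero section. The zeros of the section $\sigma+\sum_m\rho_m$ of $E$ are exactly the zeros of the restrictions $\rho_m|_{M_m}$, and they are non-degenerate. Counting them modulo two gives
\[
1=w^d[\RP^d]=w_d(E)[\RP^d]=\sum_mw^{m-1}[M_m].
\]
So $w^{m-1}[M_m]=1$ for some~$m$. By Lemma~\ref{lem:framed} this $m$ is $1$, $2$, $4$, or~$8$. Moreover $U_m$ contains a point~$x$. The graph $\Gamma(x)$ has $m$ proper edges, and each of its vertices has a neighbor. Since $\Gamma(x)\subseteq G(x')$ and no vertex of $G(x')$ has two neighbors, $G(x')=\Gamma(x)$. Thus (b) holds.
\end{proof}

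\begin{proof}[Proof of Theorem~\ref{thm:main}]
A zero row clashes with all other rows. For $d\ge2$ this is the first alternative, and for $d=1$ it is the third. We may therefore assume that no row of $f$ ever vanishes, and also that no row ever clashes with two others. As in~\cite{FW}, consider the sets $A_i^{(j)}=\{x\in S^d: f_{ji}(x)=\|f_j(x)\|_\infty\}$. For them $G(x)$ has no loops and is the clash graph of~$f(x)$. Apply Theorem~\ref{thm:cover} with all signs~$+1$. Alternative (a) is a peak transversal. In alternative (b) the clash graph is a perfect matching with $m\in\{1,2,4,8\}$ edges, and so $d=2m-1\in\{1,3,7,15\}$.
\end{proof}

\section{Optimality and the exceptional dimensions}

Two constructions show that Theorem~\ref{thm:main} cannot be improved. Say that vectors $a$ and $b$ \emph{agree} if $a_ib_i\ge0$ for all~$i$. Non-zero rows that agree do not clash.

\begin{thm}\label{thm:path}
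For every $d\ge2$ there is an odd map $f\colon S^d\to\R^{n\times n}$ such that no $f(x)$ has a peak transversal and only the pairs $\{1,n\}$ and $\{2,n\}$ ever clash.
\end{thm}

\begin{proof}
Identify $S^d$ with the boundary of $[-1,1]^n$, and let $c(x)=(x_1/2,x_2,\dots,x_n)$. Let $O$ be the open symmetric set on which $c$ does not peak in the first column. Let $Z$ be the closed set of points with at least $n-1$ coordinates equal to~$1$. Since $n\ge3$, we have $Z\subseteq O$ and $Z\cap(-Z)=\emptyset$. So there is an odd map $\psi\colon S^d\to\R$ that equals $2$ on $Z$ and vanishes outside of~$O$. Define the rows of $f$ by
\[
f_1(x)=f_2(x)=x,\qquad f_j(x)=c(x)\ \text{ for } 2<j<n,\qquad f_n(x)=c(x)-\psi(x)e_1.
\]
The first $n-1$ rows are non-zero and agree. Outside of $O$ we have $f_n=c$. On $O$ the vector $c$ peaks only in columns where $c$ and $f_n$ have the same non-zero entry. So $f_n$ can clash only with the first two rows.

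Suppose that $f(x)$ has a peak transversal. The first two rows show that two coordinates of $x$ equal~$1$. Hence $\|c(x)\|_\infty=1$, and $c(x)_i=1$ implies $x_i=1$. The first $n-1$ rows now show that $x\in Z$. But then $f_{n1}(x)\le-3/2$, so the only peak of the last row is negative. This is a contradiction.
\end{proof}

The second construction reverses the proof of Theorem~\ref{thm:cover}. Let $n=2m$. The rows will cancel in pairs along a sphere $S^{m-1}$, where they equal $\pm v_1,\dots,\pm v_m$ for the following vectors.

\begin{lem}\label{lem:disjoint}
For every $m\ge1$ there are odd maps $v_1,\dots,v_m\colon S^{m-1}\to\R^{2m}\setminus\{0\}$ such that at each point their supports are pairwise disjoint and one of the supports is a single column.
\end{lem}

\begin{proof}
Choose linear forms $\ell_1,\dots,\ell_{2m-1}$ on~$\R^m$, any $m$ of which are independent. At each $z\in S^{m-1}$ at least $m$ of them are non-zero. By compactness we can scale them so that at least $m$ of them have absolute value at least $1$ at each~$z$. Starting at~$0$, place consecutive intervals $J_1(z),\dots,J_{2m-1}(z)$ on the real line, where $J_i(z)$ has length $\min\{1,|\ell_i(z)|\}$. They cover $[0,m]$. Fix intervals $W_1,\dots,W_m\subseteq[0,m]$ of length $1/m$ that are separated by gaps of length~$1$, and put
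\[
v_{ti}(z)=\operatorname{sign}(\ell_i(z))\cdot\operatorname{length}(J_i(z)\cap W_t)\quad\text{for } i<2m,\qquad v_{t,2m}(z)=0.
\]
These functions are odd. They are continuous because $|v_{ti}|\le|\ell_i|$. Each $v_t$ is non-zero since $W_t$ is covered. Each $J_i(z)$ meets at most one $W_t$ in positive length, so the supports are disjoint. One of $m$ disjoint non-empty subsets of $[2m-1]$ must be a singleton.
\end{proof}

The next lemma is the only step of the construction that restricts~$m$.

\begin{lem}\label{lem:division}
Let $m\in\{1,2,4,8\}$, and let $v_1,\dots,v_m$ be as in Lemma~\ref{lem:disjoint}. There is an even map $P\colon B^m\to\R^{2m\times m}$ such that $P(z)y\notin D$ for all $z\in B^m$ and $y\in\R^m\setminus\{0\}$, and such that for $z\in S^{m-1}$ the image of $P(z)$ is orthogonal to $v_1(z),\dots,v_m(z)$.
\end{lem}

\begin{proof}
For $z\in S^{m-1}$ let $V(z)$ be the matrix with columns $v_1(z),\dots,v_m(z)$, which has rank~$m$. Let $\kappa(z)=V(z)^{\mathsf T}\one\in\R^m$. The map $\kappa$ is odd, and it has no zero because some $v_t(z)$ has exactly one non-zero entry. Identify $\R^m$ with the reals, complex numbers, quaternions, or octonions, with standard basis $\iota_0=1,\iota_1,\dots,\iota_{m-1}$. The products $\iota_a\kappa(z)$ form an orthogonal basis of~$\R^m$. Thus the vectors
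\[
\xi_a(z)=\frac{V(z)\big(\iota_a\kappa(z)\big)}{\langle\kappa(z),\kappa(z)\rangle},\qquad a=0,\dots,m-1,
\]
form a basis of the span of the~$v_t(z)$. They are even in~$z$, and they satisfy $\langle\xi_0,\one\rangle=1$ and $\langle\xi_a,\one\rangle=0$ for $a\ge1$.

So $(\xi_1,\dots,\xi_{m-1})$ is a map from $\RP^{m-1}$ to the Stiefel manifold of linearly independent $(m-1)$-tuples in $D^\perp\cong\R^{2m-1}$. This manifold is $(m-1)$-connected~\cite[Ex.~4.53]{Hatcher}, so the map extends to $B^m/\pm$, the cone over $\RP^{m-1}$. The orthogonal complements of $\xi_1,\dots,\xi_{m-1}$ in $D^\perp$ form a bundle of rank $m$ over this cone, and the bundle is trivial. A trivialization is a family of injective linear maps $P_0(z)\colon\R^m\to D^\perp$, even in $z\in B^m$, with image orthogonal to $\xi_1(z),\dots,\xi_{m-1}(z)$. Extend $\xi_0$ to $B^m$ by $\xi_0(\rho z)=\rho\,\xi_0(z)$ for $0\le\rho\le1$, and set
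\[
P(z)y=P_0(z)y-\langle P_0(z)y,\xi_0(z)\rangle\one .
\]
For $y\ne0$ this vector is not in~$D$. For $z\in S^{m-1}$ it is orthogonal to all of $\xi_0(z),\dots,\xi_{m-1}(z)$.
\end{proof}

\begin{thm}\label{thm:perfect}
For $d\in\{1,3,7,15\}$ there is an odd map $f\colon S^d\to\R^{n\times n}$ without zero rows such that no $f(x)$ has a peak transversal and only the pairs $\{1,2\},\{3,4\},\dots,\{n-1,n\}$ ever clash.
\end{thm}

\begin{proof}
Let $n=2m$. It suffices to construct an odd map with non-zero rows such that rows from different pairs agree and there is never a positive diagonal. We glue the sphere from three pieces,
\[
X_1=B^m\times S^{m-1},\qquad X_2=S^{m-1}\times S^{m-1}\times[-1,2],\qquad X_3=S^{m-1}\times B^m,
\]
with coordinates $(y,z)$ on $X_1$ and $X_3$ and $(y,z,s)$ on~$X_2$. The boundary of $X_1$ is attached at $s=-1$ and that of $X_3$ at $s=2$. The result is $\partial(B^m\times B^m)\cong S^d$ with a collar inserted, and the antipodal map negates $y$ and $z$ and preserves~$s$.

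Take $v_t$ and $P$ from Lemmas~\ref{lem:disjoint} and~\ref{lem:division}. For $a\in\R^n$ let $\mu(a)$ be the point of the interval $[\min_ia_i,\max_ia_i]$ closest to~$0$. Define an odd map $\eta\colon B^m\times B^m\to\R^n$ by
\[
\eta(y,z)=P(z)y-\mu(P(z)y)\one .
\]
It always has a non-positive entry, and it is non-zero if $y\ne0$. After multiplying $P$ by a large constant we have $\|\eta\|_\infty>1$ on~$X_3$. For $z\in S^{m-1}$ the vector $P(z)y$ has a zero entry, being orthogonal to a vector supported in a single column. So on $X_1$ we have $\eta=P(z)y$, which is orthogonal to every~$v_t(z)$. Define an odd map $h$ by
\[
h_i=(\eta_i-1)^+-(-\eta_i-1)^+ .
\]
On $X_3$ the vector $h$ is non-zero and has a non-positive entry.

On $X_1$ define odd maps $a_1,\dots,a_n$ as follows. Let $v=v_t(z)$ if $j=2t-1$ and $v=-v_t(z)$ if $j=2t$, and let the $i$th entry of $a_j$ be obtained from the $i$th entry $\beta$ of $v$ as
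\[
a_{ji}=\beta^+(1+\eta_i)^+-\beta^-(1-\eta_i)^+ .
\]
At every point of $X_1$ these vectors have three properties.

\smallskip
\begin{compactenum}[(i)]
\item Each $a_j$ is non-zero. Indeed, $\langle v,\eta\rangle=0$, so in some column $i$ we have $\beta\ne0$ and $\beta\eta_i\ge0$, and there $|a_{ji}|\ge|\beta|$.
\item Vectors $a_j$ from different pairs have disjoint supports. Each $a_j$ agrees with~$h$, since $h_i>0$ implies $\eta_i>1$ and so $a_{ji}\ge0$, and symmetrically for $h_i<0$.
\item There are a column $i_0$ and rows $j_+,j_-$ such that $a_{j_+}$ is a positive and $a_{j_-}$ a negative multiple of~$e_{i_0}$, while $h$ and all other $a_j$ vanish in column~$i_0$. To see this, take a $v_t$ supported in a single column~$i_0$, and note that $\eta_{i_0}=0$.
\end{compactenum}
\smallskip

Let $f_j=a_j$ on $X_1$ and $f_j=h$ on~$X_3$. On $X_2$ we move each row from $a_j(y,z)$ to $h(y,z)$, in an order that depends on signs. For $a\ne0$ let $\theta(a)=\langle a,\one\rangle/\|a\|_1\in[-1,1]$, and put
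\[
f_j=(1-\tau_j)a_j+\tau_jh,\qquad\text{where }\tau_j=\min\big\{1,\big(s+\theta(a_j)\theta(h)\big)^+\big\}.
\]
The function $\tau_j$ is invariant under the antipodal map, equals $0$ at $s=-1$, and equals $1$ at $s=2$. So $f$ is continuous and odd. By (i) and (ii) its rows are non-zero, and rows from different pairs agree.

It remains to exclude positive diagonals. On $X_1$ row $j_-$ has no positive entry. On $X_3$ some column has no positive entry. Consider a point of~$X_2$. If $h_i<0$ for some~$i$, then column $i$ has no positive entry by~(ii). Otherwise $\theta(h)=1$. If now $s\le1$, then $\tau_{j_-}=0$, and row $j_-$ has no positive entry. If $s>1$, then $\tau_{j_+}=1$, and column $i_0$ has no positive entry by~(iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
The condition is sufficient by Theorem~\ref{thm:main}. If a graph in $\mathcal G$ is not a matching, then $\mathcal G$ contains a graph consisting of two adjacent edges, together with all its spanning subgraphs. After permuting rows, Theorem~\ref{thm:path} shows that $\mathcal G$ is not tolerable. If $d\in\{1,3,7,15\}$ and $\mathcal G$ contains a perfect matching, use Theorem~\ref{thm:perfect} in the same way.
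\end{proof}

\begin{rem}
For coverings the four exceptional numbers matter in all dimensions: no $m\in\{1,2,4,8\}$ with $2m\le n$ can be omitted from Theorem~\ref{thm:cover}(b). For $i,j\le 2m$ let $C_i^{(j)}\subseteq S^{2m-1}$ be the set on which row $j$ of the map in Theorem~\ref{thm:perfect} has a positive peak in column~$i$. Identify $S^d$ with the boundary of $B^{2m}\times[-1,1]^{n-2m}$. For $i\le2m$ let $A_i^{(j)}=C_i^{(j)}\times[-1,1]^{n-2m}$ if $j\le2m$, and $A_i^{(j)}=\emptyset$ otherwise. For $i>2m$ let $A_i^{(i)}=\{x:x_i\ge0\}$, and $A_i^{(j)}=\{x:x_i=1\}$ for $j\ne i$. The only possible edges of $G(x)$ are $\{1,2\},\dots,\{2m-1,2m\}$ and loops at the other vertices. Alternative (a) fails for positive signs, because the first $2m$ columns would give a peak transversal on~$S^{2m-1}$.
\end{rem}

\section{The colorful ham sandwich theorem with clashes}

For $j\in[d+1]$ let $\mathcal M_j=(\mu_1^{(j)},\dots,\mu_{d+1}^{(j)})$ be a family of finite Borel measures on $\R^d$ that vanish on hyperplanes. In both hypothesis and conclusion below we count $\emptyset$ and $\R^d$ as halfspaces. The \emph{excess} of a measure $\mu$ on a halfspace $H$ is $\mu(H)-\frac12\mu(\R^d)$. Two families \emph{disagree} on $H$ if, for some~$i$, the $i$th measure has the largest excess in one of the families and the smallest excess in the other, ties included. The colorful ham sandwich theorem \cite[Thm.~5.2]{FW} assumes that no two families ever disagree. Its proof, with Theorem~\ref{thm:main} as the input, gives more.

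\begin{cor}\label{cor:hs}
Suppose that on every halfspace each family disagrees with at most one other family. If $d\in\{1,3,7,15\}$, suppose also that on every halfspace some family disagrees with no other family. Then there are a halfspace $H$ and a permutation $\pi$ of $[d+1]$ such that, for every~$i$, the measure $\mu_i^{(\pi(i))}$ has the largest excess on $H$ in the family~$\mathcal M_{\pi(i)}$.
\end{cor}

\begin{proof}
For $x=(x_0,\dots,x_d)\in S^d$ let $H(x)=\{y\in\R^d: x_1y_1+\dots+x_dy_d\le x_0\}$, and let $f_{ji}(x)$ be the excess of $\mu_i^{(j)}$ on~$H(x)$. Since hyperplanes have measure zero, $f$ is odd, and it is continuous by dominated convergence. A non-negative peak is a largest entry of its row, and a non-positive peak is a smallest one. So if two rows of $f(x)$ clash, the corresponding families disagree on~$H(x)$. By Theorem~\ref{thm:main} some $f(x)$ has a peak transversal~$\pi$, and $H=H(x)$ is as required.
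\end{proof}

\end{document}
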